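\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xH}{\mathbf{H}}
\newcommand{\xh}{\mathbf{h}}
\newcommand{\xf}{\mathbf{f}}
\newcommand{\xG}{\mathbf{G}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\dent}{\mathsf{h}}
\newcommand{\Def}{\triangleq}
\allowdisplaybreaks

\begin{document}

\title{On the Sharp Asymptotics of the Degrees of Freedom of the $K$-User SISO Interference Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user single-input single-output (SISO) Gaussian interference channel is studied under i.i.d.\ fading with delayed channel state information at the transmitters. Its sum degrees of freedom (DoF) is shown to be $K/(2+\ln(K/2)-o(1))$. Thus the optimal number of time slots needed to deliver one symbol to every user is determined up to an additive error that vanishes as $K$ grows. A multi-phase scheme built on Reed--Solomon codes achieves $K/(2+\ln(K/2))$ for every $K$. The converse applies to all codes, linear or not, and rests on a sharp threshold phenomenon obtained from the Margulis--Talagrand isoperimetric inequality. Consequently, the lack of transmitter cooperation costs exactly $2-\ln2-\gamma\approx0.7296$ slots per symbol in large networks, where $\gamma$ is Euler's constant.
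\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The throughput of an interference network depends strongly on the channel state information at its transmitters (CSIT). At high signal-to-noise ratio, this dependence is measured by the sum degrees of freedom (DoF). The $K$-user single-input single-output (SISO) interference channel (IC) has $K/2$ DoF with instantaneous CSIT \cite{CJ}, and only one DoF under i.i.d.\ Rayleigh fading without CSIT \cite{VVno}.

In fast fading, feedback describes a channel that has already changed. Maddah-Ali and Tse \cite{MAT} discovered that such delayed CSIT is nevertheless valuable: a transmitter with $K$ antennas serving $K$ receivers has exactly $K/\Har_K$ DoF, where $\Har_K\Def1+\frac12+\cdots+\frac1K$. Their transmitter reconstructs the interference that the receivers have overheard, and separate transmitters cannot do this. How much of the gain survives without cooperation therefore became a central question.

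Maleki, Jafar and Shamai \cite{MJS} showed that some of it survives. Abdoli, Ghasemi and Khandani \cite{AGK} gave a scheme for every $K$ whose DoF tends to about $1.2663$. They left the DoF of the channel open and conjectured that it is bounded. Castanheira, Silva and Gameiro \cite{CSG} disproved the conjecture by achieving about $\sqrt K/2$. On the converse side, the broadcast value $K/\Har_K$ is an upper bound, and Lashgari, Avestimehr and Suh \cite{LAS} proved the bound $9/7$ for linear schemes with three users.

In this paper, we answer the question for large networks. The answer is most easily stated for the \emph{delivery time} $\Delta(K)\Def K/\DoF(K)$, the number of slots needed to give one symbol to each user. We prove that
\begin{equation}
\label{Eq:Main}
\Delta(K)=2+\ln\frac K2-o(1)\qquad\text{as }K\to\infty .
\end{equation}
The delivery time is $2$ with instantaneous CSIT, and $\Har_K$ with delayed CSIT and cooperating transmitters. Hence, up to a vanishing error, delay costs $\ln(K/2)$ slots and the lack of cooperation costs $2-\ln2-\gamma$ slots. Most of the work lies in the converse, which assumes nothing about the structure of the code.

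Section~\ref{Sec:Model} gives the model and Section~\ref{Sec:Prior} reviews the earlier ideas that we use. Section~\ref{Sec:Main} states our contributions and results. The scheme and the converse occupy Sections~\ref{Sec:Ach} and~\ref{Sec:Conv}, and Section~\ref{Sec:Conclusion} closes with open questions.

\section{System Model}
\label{Sec:Model}

Let $K\ge2$. Transmitter TX$_i$, $1\le i\le K$, has a message $W_i$ for receiver RX$_i$. The messages are independent and uniformly distributed. In slot $t$, RX$_j$ observes
\begin{equation}
Y_j(t)=\sum_{i=1}^K h_{ji}(t)X_i(t)+Z_j(t),
\end{equation}
where the noise samples are i.i.d.\ $\mathcal{CN}(0,1)$. The gains $h_{ji}(t)\in\mathbb C$ are i.i.d.\ over links and time. We assume that they have a finite second moment and a density bounded by a constant $f_{\max}$; Rayleigh fading is an example. Messages, gains and noise are mutually independent. We write $\xH(t)$ for the channel matrix, $\xh_j(t)$ for its $j$th row, and $\xH$ for the whole sequence of matrices. The $h_{jj}(t)$ are called \emph{direct gains}, and the others \emph{cross gains}.

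In a code of block length $\tau$ with \emph{delayed CSIT},
\begin{itemize}
\item $X_i(t)$ is an arbitrary function of $W_i$ and $\xH(1),\dots,\xH(t-1)$, subject to $\frac1\tau\sum_t\E|X_i(t)|^2\le P$;
\item RX$_j$ estimates $W_j$ from $Y_j(1),\dots,Y_j(\tau)$ and $\xH$.
\end{itemize}
Let $C_\Sigma(P)$ be the supremum of the sum rates achievable with vanishing error probability, and define
\begin{equation}
\DoF(K)\Def\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P},\qquad \Delta(K)\Def\frac K{\DoF(K)}.
\end{equation}
Our results also hold with $\liminf$ in place of $\limsup$. Throughout, $\log$ is to base $2$. Entropy, differential entropy and relative entropy are denoted by $H$, $\dent$ and $D$. For a set $A$ we write $W_A=(W_i)_{i\in A}$, and $Y({<}t)$ denotes the samples of a sequence $Y$ before slot $t$.

\section{Prior Art}
\label{Sec:Prior}

Our scheme draws on three known ideas.
\begin{enumerate}[(i)]
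\item \emph{Higher-Order Symbols}: The schemes of \cite{MAT,AGK} proceed in phases. Each phase replaces the outstanding symbols by fewer symbols that serve more demands.
\item \emph{Matching of Channel States}: Ergodic alignment \cite{NGJV} combines slots whose quantized channel matrices match. A version with delayed feedback appears in \cite{KC}.
\item \emph{Retrospective Alignment at All Receivers}: The two-phase scheme of \cite{CSG} chooses combinations of past slots that respect all cross gains but not the direct gains. A short broadcast from each transmitter then helps every receiver.
\end{enumerate}
Our converse uses three more.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item \emph{Chains of Receivers}: The bound of \cite{MAT} joins the receivers one at a time. Its basic step expresses the statistical equivalence of the current outputs given the past; see also \cite{VV}.
\item \emph{Individually Known Inputs}: For two transmitters using linear schemes, \cite{LAS} observes that a receiver obtains no new equation only in slots where it already knows each input separately.
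\item \emph{Aligned Images}: Davoodi and Jafar \cite{DJ} treat nonlinear codes by bounding the probability that two distant inputs produce the same output through an unknown channel.
\end{enumerate}
We also use conditionally independent copies, as in entropic sumset theory \cite{Tao}, and the isoperimetric inequality of Margulis and Talagrand \cite{Mar,Tal}. Inequalities of this kind were applied to decoding thresholds in \cite{TZ}.

\section{Main Contributions and Results}
\label{Sec:Main}

\subsection{Main Contributions}

\begin{enumerate}[(a)]
\item \emph{Higher-Order Packets from Reed--Solomon Codes}: Our higher-order objects are polynomials of degree less than $\kappa$, and each phase transmits one more evaluation.
\begin{itemize}
\item \emph{Comparison with \cite{MAT,AGK}}: The number of demands per symbol grows in steps of $1/\kappa$ instead of $1$. This turns a harmonic sum into a logarithm, which is needed to reach the optimal constant.
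\item \emph{Comparison with \cite{CSG}}: Alignment is repeated in every phase before the final broadcast.
\end{itemize}

\item \emph{Decodable Layers and a Chain of Transmitters}: For any code, a receiver that predicts its next output well can decode the most significant digits of every input. This yields a bound in which transmitters are removed one at a time.
\begin{itemize}
\item \emph{Comparison with \cite{LAS,DJ}}: The statement holds for nonlinear codes, for any number of transmitters, and with side information that is only approximately causal.
\end{itemize}

\item \emph{A Sharp Threshold Forced by Many Receivers}: The chain of transmitters loses a constant when few transmitters remain. The chain of receivers loses a constant when few receivers have joined. We avoid both losses by passing from one chain to the other at an intermediate scale. This requires a structural fact: at some scale, an efficient code makes the predictability of the interference in a slot almost independent of \emph{which} transmitters cause it. We derive this fact by showing that different receivers must decode nearly the same digits.
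\end{enumerate}

\subsection{Main Results}

\begin{theorem}
\label{Th:Ach}
For every $K\ge2$, the $K$-user SISO IC with delayed CSIT satisfies
\begin{equation}
\Delta(K)\le2+\ln\frac K2 .
\end{equation}
\end{theorem}

\begin{theorem}
\label{Th:Conv}
There is an absolute constant $c$ such that, for every $K\ge2$,
\begin{equation}
\label{Eq:Sharp}
\Delta(K)\ge2+\ln\frac K2-\frac{c}{(\ln K)^{1/48}}.
\end{equation}
In addition, for every $K\ge2$,
\begin{equation}
\label{Eq:Finite}
\Delta(K)\ge\Har_K+\tfrac12 .
\end{equation}
\end{theorem}

The two theorems give \eqref{Eq:Main} and the following consequence.

\begin{corollary}
As $K\to\infty$, $\Delta(K)-\Har_K\to2-\ln2-\gamma$. Equivalently, the DoF gained by full transmitter cooperation is
\[
\frac K{\Har_K}-\DoF(K)=\bigl(2-\ln2-\gamma+o(1)\bigr)\frac{K}{(\ln K)^2}.
\]
\end{corollary}

\begin{remark}
The bound \eqref{Eq:Finite} comes from the chain of transmitters alone. By \eqref{Eq:Sharp}, it falls short of $\Delta(K)$ by $\frac32-\ln2-\gamma\approx0.2296$ in the limit. We have not optimized $c$ or the exponent $1/48$, and for moderate $K$ the useful bound is \eqref{Eq:Finite}.
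\end{remark}

\subsection{Numerical Comparison}

Table~\ref{Tbl} lists the bounds for some perfect squares $K$, where the scheme of \cite{CSG} achieves $K/(2\sqrt K-1)$. The scheme of \cite{AGK} stays below $1.27$.

\begin{table}[h]
\caption{Bounds on the DoF of the SISO IC with delayed CSIT}
\label{Tbl}
\centering
\begin{tabular}{lccccc}
\toprule
$K$ & $4$ & $9$ & $25$ & $100$ & $900$\\
\midrule
Achievable in \cite{CSG} & 1.33 & 1.80 & 2.78 & 5.26 & 15.25\\
Achievable by Theorem~\ref{Th:Ach} & 1.49 & 2.57 & 5.52 & 16.91 & 110.98\\
Upper bound from \eqref{Eq:Finite} & 1.55 & 2.70 & 5.79 & 17.58 & 114.21\\
Cooperating transmitters \cite{MAT} & 1.92 & 3.18 & 6.55 & 19.28 & 121.95\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem 1}
\label{Sec:Ach}

In this section we ignore the noise and treat the matrix of cross gains as a discrete random variable. Appendix~\ref{App:Noise} justifies both simplifications. We begin with the simplest instance of the scheme.

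\subsection{An Example with Three Users}

Here a \emph{vector} consists of one symbol at each transmitter. Suppose that vectors $\xf$ and $\xf'$ were sent in two slots with the same cross gains. If RX$_j$ learns $f_j-f_j'$ and the interference that $\xf-\xf'$ would cause through those gains, it can cancel all interference from the difference of its two outputs. Since the two direct gains differ, it then decodes $f_j$ and $f_j'$.

Six slots thus reduce six fresh vectors to three differences. Each difference is sent once more. Over a long block, the differences can afterwards be arranged in triples of the following form: two originate from cross gains $\xG$ and were resent over $\xG'$, while the third originates from $\xG'$ and was resent over $\xG$. Broadcasting two differences within the triple takes six slots and resolves everything. This delivers $18$ symbols in $6+3+6$ slots, giving $6/5$ DoF. It is the case $K=3$, $\kappa=1$ below.

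\subsection{The $K$-user Scheme}

Fix an integer $\kappa\ge1$ and the set of evaluation points $\mathcal A=\{1,\dots,(K-1)\kappa\}$. A \emph{packet} is a tuple $\xf=(f_1,\dots,f_K)$ of complex polynomials of degree less than $\kappa$, with $f_i$ known to TX$_i$. To \emph{send $\xf$ at the point $a$} means that each TX$_i$ transmits $f_i(a)$ in the same slot.

An \emph{order-$m$ packet} has a \emph{label} known to all nodes. The label consists of a set $E\subseteq\mathcal A$ of size $m$ and a matrix $\xG_a$ of cross gains for each $a\in E$. The packet is \emph{delivered} when every RX$_j$ knows $f_j$ and
\[
I_j(a;\xf)\Def\sum_{i\ne j}\xG_a[j,i]\,f_i(a),\qquad a\in E.
\]
Suppose that $\xf$ and $\xf'$ are both sent at $a$ over the cross gains $\xG_a$. Let $Y,Y'$ be the outputs of RX$_j$ and $d,d'$ its direct gains, so that $d\ne d'$ almost surely. Then
\begin{equation}
\label{Eq:Pair}
Y-Y'-I_j(a;\xf-\xf')-d'(f_j-f_j')(a)=(d-d')f_j(a).
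\end{equation}

Let $N$ be large. We call a collection of order-$m$ packets \emph{typical} if, as $N\to\infty$, the empirical distribution of its labels approaches the law in which $E$ is uniform and the $\xG_a$ are i.i.d.\ with the channel distribution. Counts below are correct up to $o(N)$.

\vspace{2mm}
$\bullet$ \underline{\textit{Initial Phase}:}
\vspace{2mm}

\emph{Transmission}: Form $2N$ packets whose coefficients are fresh information symbols. Distribute them evenly over the $\kappa$-subsets $E$ of $\mathcal A$, and send each packet at all points of its subset. This takes $2\kappa N$ slots. Label each packet by $E$ and the cross gains of its slots.

\emph{Order-$\kappa$ Packet Generation}: Using delayed CSIT, pair up packets with equal labels. Each pair $\xf,\xf'$ generates the order-$\kappa$ packet $\xf-\xf'$ with the same label. The resulting $N$ packets are typical by the law of large numbers.

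\emph{Decoding}: Once $\xf-\xf'$ is delivered, \eqref{Eq:Pair} gives $f_j$ at $\kappa$ points. Hence RX$_j$ obtains $f_j$ and $f_j'$.

\vspace{2mm}
$\bullet$ \underline{\textit{Phase $m$, $\kappa\le m<(K-1)\kappa$}:}
\vspace{2mm}

\emph{Transmission}: The input is a typical collection of $N_m$ order-$m$ packets. Send each packet at one new point $a\notin E$, using the available points in rotation among packets with the same label. This takes $N_m$ slots. Extend each label by $a$ and the cross gains of the new slot. These gains are independent of the past. So the extended labels are typical of order $m+1$, and for each extended label, each of its $m+1$ points is the new one equally often.

\emph{Order-$(m+1)$ Packet Generation}: Divide the packets with the same extended label into groups $\xf^{(0)},\dots,\xf^{(m+\kappa)}$. In each group, $\kappa$ of the $m+1$ points are to be new for two members, and the other points new for one member. Rotating the choice of the $\kappa$ repeated points uses all points equally often, so such a division exists. Each group generates the $m+\kappa$ packets $\xf^{(p)}-\xf^{(0)}$, $p\ge1$, with the extended label. The new collection is typical and has size
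\begin{equation}
\label{Eq:Rec}
N_{m+1}=\frac{m+\kappa}{m+\kappa+1}\,N_m .
\end{equation}

\emph{Decoding}: Suppose that the generated packets are delivered. By linearity, so is the difference of any two members of a group. At each repeated point $a$, \eqref{Eq:Pair} gives $f_j^{(p)}(a)$ for some $p$, and hence $f_j^{(0)}(a)$. These $\kappa$ values determine $f_j^{(0)}$, and therefore every $f_j^{(p)}$. At each point $a$ of the extended label, some member $\xf^{(p)}$ was sent. RX$_j$ subtracts its own signal from that output to find $I_j(a;\xf^{(p)})$, and the differences give this quantity for the other members. Thus the whole group is delivered.

\vspace{2mm}
$\bullet$ \underline{\textit{Final Phase}:}
\vspace{2mm}

Since $N_\kappa=N$, \eqref{Eq:Rec} gives $N_m=2\kappa N/(m+\kappa)$. Hence there are $2N/K$ packets of order $(K-1)\kappa$. Each is delivered by broadcasting its $K\kappa$ coefficients one at a time, which takes $2\kappa N$ slots in total.

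\vspace{2mm}
Each user has received $2\kappa N$ information symbols. Dividing the total duration by this number, we obtain
\begin{equation}
\label{Eq:Kappa}
\Delta(K)\le1+\sum_{m=\kappa}^{(K-1)\kappa-1}\frac1{m+\kappa}+1=2+\Har_{K\kappa-1}-\Har_{2\kappa-1}.
\end{equation}
Letting $\kappa\to\infty$ proves Theorem~\ref{Th:Ach}.

\section{Proof of Theorem 2}
\label{Sec:Conv}

After some preliminaries, we develop the chain of transmitters and the chain of receivers. We then find a scale at which the first chain is almost tight, prove the sharp threshold at that scale, and use it to join the two chains.

\subsection{Preliminaries}

Fix $K$. Concatenating the $K!$ relabelings of a code equalizes its rates. Hence there is a sequence of codes with $P\to\infty$ and error probability tending to zero, in which every message has $B$ bits and $\tau\log P/B\to\Delta(K)$. We also relabel the users by a uniformly random permutation that is announced in advance and included in $\xH$ as its term at time $0$. All information quantities are then symmetric in the users.

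\emph{All entropies and mutual informations in this section are conditioned on $\xH$.} We write $a\lesssim b$ if $a\le b+o(B)$ along the sequence of codes. Since $\Delta(K)<\infty$, any term bounded by a $K$-dependent multiple of $\tau\log\log P$ is $o(B)$. In contrast, the constants in expressions of the form $O(\cdot)B$ are absolute.

For a set $T$ of transmitters, let
\[
Y_j^T(t)\Def\sum_{i\in T}h_{ji}(t)X_i(t)+Z_j(t).
\]
This is what remains at RX$_j$ when the messages outside $T$ are revealed. By Fano's inequality, $H(W_j|Y_j^T)\lesssim0$ if $j\in T$. For $|T|=M$ and $j\notin T$, define
\[
F_M\Def I(W_T;Y_j^T),\qquad\delta_M\Def F_M-F_{M-1},\qquad F_0=0.
\]
The chain rule gives, for $|T|=M$,
\begin{align}
I(W_A;Y_j^T)&=F_M-F_{M-|A|}, && A\subseteq T,\ j\notin T,\label{Eq:Leak}\\
I(W_T;Y_j^T)&\gtrsim B+F_{M-1}, && j\in T.\label{Eq:Own}
\end{align}
In particular, $\delta_M=I(W_i;Y_j^T)$ for $i\in T$ and $j\notin T$. Adding an independent signal cannot increase this quantity, so $\delta_M$ is nonincreasing. The power constraint and \eqref{Eq:Own} with $M=K$ give
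\begin{equation}
\label{Eq:Total}
\tau\log P\gtrsim B+F_{K-1}.
\end{equation}

If $A$ and $J$ are disjoint and have equal size, then
\begin{equation}
\label{Eq:Invert}
H\bigl(W_A\,\big|\,(Y_j^A)_{j\in J}\bigr)\lesssim0.
\end{equation}
Indeed, $W_A$ is decodable from $(Y_j^A)_{j\in A}$. Given $(Y_j^A)_{j\in J}$, those outputs carry at most $\tau\E\log\det(\mathbf I+\mathbf R\mathbf R^*)$ bits about $W_A$, where $\mathbf R=\xH_{AA}(1)\xH_{JA}(1)^{-1}$ is formed from submatrices of $\xH(1)$. This expectation is finite. To see this, note that the column norms of the inverse are the reciprocals of the distances from each row to the span of the others. Given the other rows, such a distance is the modulus of a variable with density at most $Kf_{\max}$.

A \emph{predictor} of an output sample $Y$ is a probability density $p$ on $\mathbb C$ with $p\le1/\pi$, which may depend on other variables. Its \emph{surprisal} is $-\log(\pi p(Y))\ge0$. For a receiver $j\notin T$, let $s_t(T)$ be the surprisal of the conditional density of $Y_j^T(t)$ given $Y_j^T({<}t)$ and $\xH$. The receiver will be clear from the context. This density is a mixture of unit Gaussians, and it depends on $\xH$ only through the past and $\xh_j(t)$. We have
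\begin{equation}
\label{Eq:Mean}
\sum_t\E s_t(T)=F_{|T|}+\tau\log e .
\end{equation}
For $T'\subseteq T$, $s_t(T')$ is the surprisal of $Y_j^T(t)$ when $W_{T\setminus T'}$ is also given. So $2^{s_t(T')-s_t(T)}$ is a likelihood ratio with mean one, and Jensen's inequality yields
\begin{equation}
\label{Eq:Mono}
\E\bigl(s_t(T')-s_t(T)\bigr)^+\le1 .
\end{equation}
Finally, we use the standard change of measure inequality
\begin{equation}
\label{Eq:DV}
\E_\PP\log f\le D(\PP\|\QQ)+\log\E_\QQ f,\qquad f>0.
\end{equation}

\subsection{Decodable Layers and the Chain of Transmitters}

Let $[x]_\ell$ be obtained by rounding all real and imaginary parts of $x$ down to multiples of $2^\ell$. Let $\nu$ be the law of $(\xh_j(t),Z_j(t))$. The following one-slot lemma is proved in Appendix~\ref{App:Slot}. Its entropy is conditioned only on the variables shown.

\begin{lemma}
\label{Lm:Slot}
Let $(G,X,\xh,Z)$ have law $\PP$, with $X\in\mathbb C^K$, and put $Y=\xh X+Z$ and $D_0=D(\PP\|\PP_{G,X}\times\nu)$. Let $s$ be the surprisal of a predictor of $Y$ that depends on $(G,\xh)$, and let $\ell=1+\lfloor s/2\rfloor$. Then
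\[
H([X]_\ell\mid G,\xh,Y)\le c_1(1+D_0+\E\log\ell),
\]
where $c_1$ depends only on $K$ and $f_{\max}$.
\end{lemma}

We shall apply this lemma on an enlarged probability space. Let $\QQ$ be a law obtained by adjoining finitely many extra messages and noise sequences, independent of each other and of the original variables. A law $\PP$ on the same variables is \emph{nearly causal} if it agrees with $\QQ$ on the original variables and $D(\PP\|\QQ)=o(B)$. The original law is an example. For a receiver $j$ and a slot $t$, the \emph{prior variables} are all the messages together with all channel and noise variables up to time $t$, except $(\xh_j(t),Z_j(t))$.

\begin{lemma}
\label{Lm:Layers}
Consider a nearly causal law, a set $T$ of size $M$, a receiver $j\notin T$ and a random variable $V$. For each $t$, let $G_t$ be a function of the prior variables that is also a function of $(Y_j^T,V,\xH)$. Let $s_t$ be the surprisal of a predictor of $Y_j^T(t)$ that depends on $(G_t,\xh_j(t))$, and suppose that $\sum_t\E s_t/B$ is bounded. Define the \emph{levels} and \emph{layers}
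\[
\ell_t\Def1+\lfloor s_t/2\rfloor,\qquad \ell\Def(\ell_t)_{t\le\tau},\qquad C_i\Def\bigl([X_i(t)]_{\ell_t}\bigr)_{t\le\tau}.
\]
Then $H(\ell)\lesssim0$, and
\begin{align}
H(C_A)&\lesssim I(W_A;Y_j^T,V), && A\subseteq T,\label{Eq:LayerA}\\
I(C_T;Y_k^T)&\gtrsim B+F_{M-1}-\sum_t\E s_t, && k\in T.\label{Eq:LayerB}
\end{align}
\end{lemma}

\begin{IEEEproof}
By Jensen's inequality, $\sum_t\E\log\ell_t\lesssim0$. Since $\sum_{b\ge1}b^{-2}<2$, we have $H(\ell_t)\le1+2\E\log\ell_t$, and so $H(\ell)\lesssim0$.

Apply Lemma~\ref{Lm:Slot} in each slot, with the inputs outside $T$ set to zero. By convexity, the divergence $D_0$ of slot $t$ is at most the divergence of $(\xh_j(t),Z_j(t))$ from $\nu$ conditioned on all prior variables. By the chain rule, these conditional divergences sum to at most $D(\PP\|\QQ)$. Hence $H(C_T|Y_j^T,V)\lesssim0$. As $C_A$ is a function of $(W_A,\ell,\xH)$,
\[
H(C_A)\lesssim I(W_A,\ell;Y_j^T,V)\lesssim I(W_A;Y_j^T,V).
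\]

Next, define the residual output
\begin{equation}
\label{Eq:Residual}
\tilde Y_k(t)\Def\sum_{i\in T}h_{ki}(t)\bigl(X_i(t)-[X_i(t)]_{\ell_t}\bigr)+Z_k(t).
\end{equation}
The second moment of $2^{-\ell_t}\tilde Y_k(t)$ is bounded by a constant. Therefore
\begin{equation}
\label{Eq:ResBound}
\dent(\tilde Y_k)\le H(\ell)+\sum_t\dent(\tilde Y_k(t)|\ell_t)\lesssim2\sum_t\E\ell_t .
\end{equation}
It follows that $\dent(Y_k^T|C_T)\le\dent(\tilde Y_k)\lesssim\sum_t\E s_t$. Since $\dent(Y_k^T)\gtrsim B+F_{M-1}$ by \eqref{Eq:Own}, we obtain \eqref{Eq:LayerB}.
\end{IEEEproof}

The choice $s_t=s_t(T)$, with no $V$, gives the \emph{plain} levels and layers of RX$_j$ on $T$. For them, \eqref{Eq:Mean} and Lemma~\ref{Lm:Layers} give
\begin{equation}
\label{Eq:Plain}
H(C_i)\lesssim\delta_M,\qquad I(C_T;Y_k^T)\gtrsim B-\delta_M,\qquad i,k\in T.
\end{equation}
Thus $M\delta_M\gtrsim B-\delta_M$, which is the \emph{chain of transmitters}
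\begin{equation}
\label{Eq:TxChain}
\delta_M\gtrsim\frac B{M+1},\qquad1\le M\le K-1 .
\end{equation}
Also, $\delta_1\gtrsim B$ by \eqref{Eq:Invert}. Substituting these bounds in \eqref{Eq:Total} gives $\Delta(K)\ge2+\frac13+\cdots+\frac1K$, which is \eqref{Eq:Finite}.

\subsection{The Chain of Receivers}

The next lemma shows that layers of small entropy must leave a large residual.

\begin{lemma}
\label{Lm:RxChain}
Let $S=\{1,\dots,2R\}$ with $2R<K$. Let $\ell_t\ge1$ be an integer determined by $W_S$, the channel before slot $t$, $\xh_K(t)$ and $Z_K(1),\dots,Z_K(t)$. Suppose that $H(\ell)\lesssim0$, and let $C_i=([X_i(t)]_{\ell_t})_t$. Then, for every integer $1\le k\le R$,
\[
2\sum_t\E\ell_t\gtrsim(2+\Har_R-\Har_k)B-\frac{H(C_S)}k .
\]
\end{lemma}

\begin{IEEEproof}
Define $\tilde Y_j$ by \eqref{Eq:Residual} with $T=S$. In this proof, subscripts such as ${\le}r$ and ${>}R$ refer to users in $S$. Put
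\begin{align*}
g_r&=\dent(\tilde Y_{\le r}|W_{<r})-r\tau\log\pi e, & d_r&=H(W_r|\tilde Y_{\le r},W_{<r}),\\
f_r&=\dent(\tilde Y_{\le r}|W_{\le r})-r\tau\log\pi e, & d_*&=H(W_{>R}|\tilde Y_{\le R},W_{\le R}).
\end{align*}
Then $g_r=f_r+B-d_r$ and $f_R\ge I(W_{>R};\tilde Y_{\le R}|W_{\le R})=RB-d_*$.

The current channel rows and noise samples of the receivers in $S$ are i.i.d.\ and independent of the past and of the current residual inputs. Hence, given $\tilde Y_{\le r+1}({<}t)$ and $W_{\le r}$, all $r$-element subsets of $\tilde Y_{\le r+1}(t)$ have the same entropy. Han's inequality gives
\[
\frac{\dent(\tilde Y_{\le r+1}(t)\mid\tilde Y_{\le r+1}({<}t),W_{\le r})}{r+1}\le\frac{\dent(\tilde Y_{\le r}(t)\mid\tilde Y_{\le r+1}({<}t),W_{\le r})}{r}.
\]
Dropping $\tilde Y_{r+1}({<}t)$ on the right and summing over $t$, we get $g_{r+1}/(r+1)\le f_r/r$. Together with \eqref{Eq:ResBound}, this yields
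\begin{equation}
\label{Eq:RxSum}
2\sum_t\E\ell_t\gtrsim g_1\ge(\Har_R+1)B-\sum_{r=1}^R\frac{d_r}r-\frac{d_*}R .
\end{equation}

Let $u_r=H(C_S|\tilde Y_{\le r},W_{\le r})$. The pair $(C_S,\tilde Y_j)$ determines $Y_j^S$. By Fano's inequality,
\[
u_{r-1}-u_r\ge I(C_S;W_r|\tilde Y_{\le r},W_{<r})\gtrsim d_r .
\]
Similarly, \eqref{Eq:Invert} gives $u_R\gtrsim d_*$. Hence $\sum_rd_r+d_*\lesssim u_0=H(C_S)$. Since $0\le d_r\le B$,
\[
\sum_{r=1}^R\frac{d_r}r+\frac{d_*}R\lesssim\frac{H(C_S)}k+B\sum_{r=1}^k\Bigl(\frac1r-\frac1k\Bigr)=\frac{H(C_S)}k+(\Har_k-1)B.
\]
Substituting in \eqref{Eq:RxSum} completes the proof.
\end{IEEEproof}

To use this lemma without loss, we need $k$ to be large and $H(C_S)$ to be about $kB$. We shall let $S$ consist of $k$ disjoint groups and take the largest of their plain levels. The next three subsections show that these levels nearly coincide.

\subsection{A Scale at Which the Chain of Transmitters Is Tight}

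Let $q=\lfloor(\frac1{30}\log K)^{1/4}\rfloor$. By enlarging $c$ in \eqref{Eq:Sharp}, we may assume that $q$ exceeds a large absolute constant. Pass to a subsequence of codes along which each $\delta_M/B$ has a limit $x_M$. The numbers $x_M-\frac1{M+1}$ are nonnegative by \eqref{Eq:TxChain}. By \eqref{Eq:Total} and Theorem~\ref{Th:Ach},
\begin{equation}
\label{Eq:Slack}
\sum_{M=1}^{K-1}\Bigl(x_M-\frac1{M+1}\Bigr)\le2+\ln\frac K2-\Har_K<1 .
\end{equation}

Put $\epsilon=q^{-2}$, and call $M>2$ \emph{loose} if $(M+1)x_M>1+\epsilon$. If $M$ is loose, consider the integers $M'\le M$ with $M'+1\ge(M+1)/(1+\epsilon/2)$. There are at least $\epsilon(M+1)/3$ of them, and all exceed $M/2$. Since $x_{M'}\ge x_M$, each contributes at least $\epsilon/(2(M+1))$ to \eqref{Eq:Slack}. Thus the indices in $(M/2,M]$ contribute at least $\epsilon^2/6$.

For $\beta=16^iq^2$, $0\le i\le6q^4$, the intervals $(q\beta/4,4q\beta]$ are disjoint, and $4q^2\beta<K$. By \eqref{Eq:Slack}, for one such $\beta$ the range $[q\beta/2,4q\beta]$ contains no loose index. Fix this $\beta\ge q^2$. Then
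\begin{equation}
\label{Eq:Flat}
\delta_M\lesssim(1+q^{-2})\frac BM,\qquad q\beta/2\le M\le4q\beta .
\end{equation}
In particular, if $q\beta\le|T|\le3q\beta$, $j\notin T$, $A\subseteq T$ and $|A|\le|T|/2$, then \eqref{Eq:Leak} gives
\begin{equation}
\label{Eq:FlatA}
I(W_A;Y_j^T)\lesssim(1+q^{-2})\frac{|A|}{|T|-|A|}\,B .
\end{equation}
A \emph{block} will mean a set of $\beta$ transmitters.

\subsection{Removing a Block Rarely Changes the Surprisal}

By \eqref{Eq:FlatA}, removing one fixed block lowers the total surprisal by $O(q^{-1})B$. Adding these changes over the blocks gives only the bound $O(1)B$ when a different block may be removed in each slot. The next lemma shows that the change remains small even then. This is the step that exploits the presence of many receivers.

\begin{lemma}
\label{Lm:Boundary}
Let $T$ be the union of disjoint blocks $T_1,\dots,T_n$, with $q\le n\le3q$. For any receiver outside $T$,
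\[
\sum_t\E\Bigl[s_t(T)-\min_{a\le n}s_t(T\setminus T_a)\Bigr]\lesssim O(q^{-1/3})B .
\]
\end{lemma}

\begin{IEEEproof}
Put $M=|T|\ge q^3$ and $r=\lceil q^{1/3}\rceil$. Choose a set $J$ of $r$ users outside $T$.

\emph{Step 1: The receivers in $J$ decode nearly the same layers.} Let $\ell$ and $C_i$ be the plain levels and layers on $T\cup J$ of one further receiver. By \eqref{Eq:Plain} and \eqref{Eq:Flat}, for every $j\in J$,
\[
\sum_{i\in T\cup J}H(C_i)\lesssim(1+q^{-2})B,\quad I(C_{T\cup J};Y_j^{T\cup J})\gtrsim(1-O(q^{-3}))B,\quad H(C_J)\lesssim O(q^{-2})B.
\]
Hence $H(C_T)\gtrsim(1-O(q^{-2}))B$ and $H(C_T|Y_j^T,W_J)\lesssim O(q^{-2})B$. Since $W_J$ is independent of $(W_T,Y_j^T)$, we also have $I(C_T;W_J|Y_j^T,\ell)\le H(\ell)\lesssim0$. Therefore
\begin{equation}
\label{Eq:Common}
H(C_T|Y_j^T,\ell)\lesssim O(q^{-2})B,\qquad j\in J.
\end{equation}
The information that RX$_j$ has about block $a$ beyond these layers is
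\[
e_{j,a}\Def I(W_{T_a};Y_j^T|C_{T_a},\ell)=I(W_{T_a};Y_j^T|\ell)-H(C_{T_a}|\ell)+H(C_{T_a}|Y_j^T,\ell).
\]
Sum over $a$, recalling that conditioning on $\ell$ changes each term by $o(B)$. The first terms contribute at most $(1+O(q^{-1}))B$ by \eqref{Eq:FlatA}. The second terms remove at least $H(C_T)$. The third terms contribute at most $n\,O(q^{-2})B$ by \eqref{Eq:Common}. Thus
\begin{equation}
\label{Eq:Excess}
\sum_ae_{j,a}\lesssim O(q^{-1})B,\qquad j\in J.
\end{equation}

\emph{Step 2: Replicas.} For each $j\in J$ and each $a$, draw a new copy of $W_{T\setminus T_a}$ from its conditional law given $(W_{T_a},\ell,\xH)$, and draw a fresh noise sequence. Given the original variables, all draws are independent. Let $V_{j,a}$ be the sequence $Y_j^T$ recomputed with the true messages on $T_a$, the copied messages on $T\setminus T_a$ and the fresh noise. Given $(W_{T_a},\ell,\xH)$, the sequences $V_{j,a}$ and $Y_j^T$ have the same law.

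Denote the resulting joint law by $\PP$. Unmarked expectations and information quantities below refer to $\PP$. Let $\QQ$ be the law under which the copies are instead independent uniform messages. Then
\[
D(\PP\|\QQ)=r\sum_aI(W_{T\setminus T_a};\ell|W_{T_a})\le rnH(\ell)\lesssim0,
\]
so $\PP$ is nearly causal.

Write $V^{(j)}=(V_{j',a})_{j'\ne j,\,a\le n}$. Given $(W_T,\ell,\xH)$, the replicas are independent of each other and of the true outputs, and $V_{j,a}$ depends on $W_T$ only through $W_{T_a}$. Consequently, by Step~1,
\begin{align}
\sum_aI\bigl(W_{T_a};(V_{j,a})_{j\in J}\bigr)&\le\sum_aH(C_{T_a},\ell)+\sum_{j,a}e_{j,a}\lesssim O(1)B,\label{Eq:Rep1}\\
I(W_T;V^{(j)}|Y_j^T)&\le H(C_T,\ell|Y_j^T)+\sum_{j',a}e_{j',a}\lesssim O(r/q)B.\label{Eq:Rep2}
\end{align}

\emph{Step 3: For one receiver, the replicas are as good as knowing a block.} For fixed $a$, order the samples $V_{j,a}(t)$ first by $t$ and then by $j$. Let $U_{j,a}(t)$ collect the samples of $(V_{j',a})_{j'\ne j}$ that precede $V_{j,a}(t)$. Expand the left side of \eqref{Eq:Rep1} by the chain rule in this order. Replacing the single sequence $V_{j,a}$ by $Y_j^T$ preserves its joint law with $W_{T_a}$, $\xH$ and $(V_{j',a})_{j'\ne j}$. The expansion therefore equals
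\[
\sum_{j\in J}\sum_{a,t}I\bigl(W_{T_a};Y_j^T(t)\bigm|Y_j^T({<}t),U_{j,a}(t)\bigr).
\]
Fix the $j$ with the smallest inner sum, and abbreviate $Y=Y_j^T$ and $U_a=U_{j,a}$. Then
\begin{equation}
\label{Eq:OneRx}
\sum_{a,t}I\bigl(W_{T_a};Y(t)\bigm|Y({<}t),U_a(t)\bigr)\lesssim O(1/r)B .
\end{equation}

Let $p_{t,a}$ be the conditional density \emph{under $\QQ$} of $Y(t)$ given $(Y({<}t),U_a(t),\xH)$, and let $\sigma_{t,a}$ be its surprisal. This density is a mixture of unit Gaussians and does not depend on the channel after slot $t$. Under $\QQ$, the replicas of block $a$ are independent of $Y$ given $(W_{T_a},\xH)$. So conditioning additionally on $W_{T_a}$ produces the surprisal $s_{t,a}\Def s_t(T\setminus T_a)$.

Under $\PP$, the quantity $\E\sigma_{t,a}+\log\pi$ exceeds $\dent(Y(t)|Y({<}t),U_a(t))$ by a conditional divergence. By the chain rule, these divergences sum over $t$ to at most $D(\PP\|\QQ)$. Also, $\E s_{t,a}+\log\pi\ge\dent(Y(t)|Y({<}t),U_a(t),W_{T_a})$. Hence \eqref{Eq:OneRx} implies
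\[
\sum_{a,t}\E(\sigma_{t,a}-s_{t,a})\lesssim O(1/r)B .
\]
We next bound the negative parts. Under $\QQ$, the likelihood ratio $2^{s_{t,a}-\sigma_{t,a}}$ has conditional mean one given $(Y({<}t),U_a(t),W_{T_a},\xH)$, and these variables determine the earlier ratios. Thus $\E_\QQ\prod_t2^{(s_{t,a}-\sigma_{t,a})^+}\le2^\tau$. By \eqref{Eq:DV}, $\sum_t\E(s_{t,a}-\sigma_{t,a})^+\lesssim0$. It follows that
\begin{equation}
\label{Eq:Min}
\sum_t\E\Bigl[\min_a\sigma_{t,a}-\min_as_{t,a}\Bigr]\le\sum_{a,t}\E(\sigma_{t,a}-s_{t,a})^+\lesssim O(1/r)B .
\end{equation}

\emph{Step 4: Better prediction would require larger layers.} Apply Lemma~\ref{Lm:Layers} under $\PP$ with $V=V^{(j)}$ and the predictor $\frac1n\sum_ap_{t,a}$. Here $G_t$ consists of $Y({<}t)$, the samples of $V^{(j)}$ up to slot $t$, and the channel up to slot $t$ except $\xh_j(t)$. These are functions of the prior variables, because $V^{(j)}(t)$ involves only the other rows of $\xH(t)$. The surprisal of this predictor is at most $\min_a\sigma_{t,a}+\log n$. If $C'$ denotes its layers, then \eqref{Eq:LayerB} and \eqref{Eq:Min} give
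\[
H(C'_T)\gtrsim B+F_{M-1}-\sum_t\E\min_as_{t,a}-O(1/r)B .
\]
On the other hand, partition $T$ into $r$ sets $A$ of size at most $\lceil M/r\rceil$. By \eqref{Eq:LayerA}, \eqref{Eq:FlatA} and \eqref{Eq:Rep2},
\[
H(C'_T)\lesssim\sum_AI(W_A;Y)+rI(W_T;V^{(j)}|Y)\lesssim\bigl(1+O(1/r)+O(r^2/q)\bigr)B .
\]
Comparing the two bounds, and using $\delta_M\lesssim O(q^{-3})B$, we find
\[
F_M-\sum_t\E\min_as_{t,a}\lesssim O(q^{-1/3})B .
\]
This inequality involves only the original variables. By \eqref{Eq:Mean}, it is the claim for RX$_j$. By symmetry, it holds for every receiver outside $T$.
\end{IEEEproof}

\subsection{The Sharp Threshold}

We use the following inequality of Talagrand \cite{Tal}. Let $x$ be uniform on a discrete cube, and let $\mathcal E$ be a subset of measure $\mu$. For $x\in\mathcal E$, let $b(x)$ be the number of neighbors of $x$ outside $\mathcal E$, and put $b(x)=0$ otherwise. Then $\E\sqrt{b(x)}\ge\sqrt2\,\mu(1-\mu)$. By the Cauchy--Schwarz inequality, this implies Margulis's inequality
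\begin{equation}
\label{Eq:Margulis}
2\mu(1-\mu)\le\sqrt{2\Pr(b(x)>0)\,\E b(x)} .
\end{equation}

From now on, all surprisals refer to RX$_K$, and all sets avoid user $K$. Define
\[
\rho(T,T')\Def\sum_t\E|s_t(T)-s_t(T')| .
\]
This function satisfies the triangle inequality and is invariant under relabeling of the users other than $K$. For nested sets $T'\subseteq T$ with sizes in $[q\beta,3q\beta]$, \eqref{Eq:Mean}, \eqref{Eq:Mono} and \eqref{Eq:Flat} give
\begin{equation}
\label{Eq:Nested}
\rho(T,T')\lesssim F_{|T|}-F_{|T'|}\lesssim\frac{2|T\setminus T'|}{q\beta}B .
\end{equation}

\begin{lemma}
\label{Lm:Threshold}
If $T$ and $T'$ are disjoint sets of size $2q\beta$, then $\rho(T,T')\lesssim O(q^{-1/6})B$.
\end{lemma}

\begin{IEEEproof}
Take a union $A_0$ of $q$ blocks and $2q$ further blocks, all disjoint. For $x\subseteq\{1,\dots,2q\}$, let $T(x)$ be the union of $A_0$ and the blocks indexed by $x$. Define the increasing random function
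\[
\bar s_t(x)\Def\max_{x'\subseteq x}s_t(T(x')).
\]
By \eqref{Eq:Mono}, $\E|\bar s_t(x)-s_t(T(x))|\le4^q$. Thus $\bar s_t(x)$ and $s_t(T(x))$ are interchangeable in sums over $t$, up to $o(B)$.

For $u\ge0$, let $\mu_{t,u}$ and $b_{t,u}$ be the quantities in \eqref{Eq:Margulis} for the set $\{x:\bar s_t(x)>u\}$. Since $\bar s_t$ is increasing, $b_{t,u}(\emptyset)=0$, and for $x\ne\emptyset$,
\begin{align*}
\int_0^\infty\mathbf 1\{b_{t,u}(x)>0\}\,du&=\bar s_t(x)-\min_{a\in x}\bar s_t(x\setminus\{a\}),\\
\int_0^\infty b_{t,u}(x)\,du&=\sum_{a\in x}\bigl(\bar s_t(x)-\bar s_t(x\setminus\{a\})\bigr).
\end{align*}
After taking expectations and summing over $t$, the first expression is $\lesssim O(q^{-1/3})B$ by Lemma~\ref{Lm:Boundary}. The second is $\lesssim4B$ by \eqref{Eq:Nested}. For independent uniform $x,x'$, we also have
\[
\E_{x,x'}|\bar s_t(x)-\bar s_t(x')|=\int_0^\infty2\mu_{t,u}(1-\mu_{t,u})\,du .
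\]
Apply \eqref{Eq:Margulis}, and then the Cauchy--Schwarz inequality over $t$, $u$ and the underlying probability space. This gives
\[
\E_{x,x'}\,\rho(T(x),T(x'))\lesssim O(q^{-1/6})B .
\]

The complement $x^c$ is uniform as well. The triangle inequality through $x'$ therefore gives the same bound for $\E_x\,\rho(T(x),T(x^c))$. Adding or deleting $||x|-q|$ elements makes both $x$ and $x^c$ have size $q$. By \eqref{Eq:Nested}, this costs $O(q^{-1/2})B$ on average. By symmetry, we conclude that
\[
\rho(A_0\cup A_1,A_0\cup A_2)\lesssim O(q^{-1/6})B
\]
for any three disjoint sets $A_0,A_1,A_2$ of size $q\beta$. Replacing the two halves of $T$ by those of $T'$, one after the other, proves the lemma.
\end{IEEEproof}

\subsection{Joining the Two Chains}

Put $M=2q\beta$ and $k=\lceil q^{1/12}\rceil$, so that $kM<K$. Partition $S=\{1,\dots,kM\}$ into sets $T^1,\dots,T^k$ of size $M$. Let $\ell_t$ be the largest of the $k$ plain levels of RX$_K$ on these sets. Then $H(\ell)\lesssim0$, and Lemma~\ref{Lm:Threshold} gives
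\[
2\sum_t\E\ell_t\lesssim\sum_t\E s_t(T^1)+\sum_{a=2}^k\rho(T^1,T^a)\lesssim F_M+O(kq^{-1/6})B .
\]
Dyadic quantizers are nested. So for $i\in T^a$, the layer $C_i=([X_i(t)]_{\ell_t})_t$ is a function of $\ell$ and the plain layer of TX$_i$ on $T^a$. By \eqref{Eq:Plain} and \eqref{Eq:Flat},
\[
H(C_S)\lesssim kM\delta_M\lesssim k(1+q^{-2})B .
\]
Now apply Lemma~\ref{Lm:RxChain} with $R=kM/2$. Since $\Har_R-\Har_k\ge\ln(M/2)-1/k$, we obtain
\[
F_M\gtrsim\Bigl(1+\ln\frac M2-O(q^{-1/12})\Bigr)B .
\]
From $M$ onwards we use the chain of transmitters \eqref{Eq:TxChain}:
\[
F_{K-1}-F_M\gtrsim(\Har_K-\Har_{M+1})B\ge\Bigl(\ln\frac KM-\frac2M\Bigr)B .
\]
Substituting the last two bounds in \eqref{Eq:Total} yields
\[
\Delta(K)\ge2+\ln\frac K2-O(q^{-1/12}).
\]
As $q$ is of order $(\ln K)^{1/4}$, this is \eqref{Eq:Sharp}, and Theorem~\ref{Th:Conv} is proved.

\section{Conclusion}
\label{Sec:Conclusion}

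We showed that the delivery time of the $K$-user SISO IC with delayed CSIT is $2+\ln(K/2)$ up to a vanishing error, over all codes. This determines the asymptotic cost both of feedback delay and of the lack of transmitter cooperation. Our bounds do not give the exact DoF for a fixed $K\ge3$, and the scheme needs very long blocks. The scheme also serves the $K\times K$ X channel, but the converse does not carry over, because removing transmitters from an X channel reduces the demand of every receiver. Finding the corresponding constant for X channels is a natural next problem.

\appendices

\section{Quantization and Noise in the Scheme of Section~\ref{Sec:Ach}}
\label{App:Noise}

Fix $K$ and $\kappa$. In this appendix, ``bounded'' means bounded independently of $N$ and $P$. Let the information symbols be i.i.d.\ $\mathcal{CN}(0,c_0P)$. Each transmitted symbol is a combination of boundedly many information symbols with bounded coefficients. So, for a small constant $c_0>0$, its power given $\xH$ is at most $P$.

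Form the labels from the cross gains with real and imaginary parts rounded to multiples of $P^{-1/2}$. Each output then equals the noiseless output for the rounded gains plus an effective noise. Given $\xH$, this noise has variance at most $1+2K$.

For fixed $P$ there are countably many labels. Allot $\lceil2\kappa N/(m+\kappa)\rceil$ slots to phase $m$, leave unused slots idle, and drop the packets that cannot be paired or grouped. By induction and the law of large numbers, the number of packets with a given label, divided by $2\kappa N/(m+\kappa)$, converges to the probability of that label. These probabilities sum to one, so the expected number of dropped packets is $o(N)$.

Fix $\eta>0$. Call a slot \emph{bad} if one of its gains has modulus outside $[\eta,1/\eta]$. Call a pair of slots used in \eqref{Eq:Pair} \emph{bad} if $|d-d'|<\eta$ at some receiver. The grouping depends only on cross gains, so $d$ and $d'$ are independent with the fading distribution. Hence each slot or pair is bad with a probability that tends to zero with $\eta$, uniformly in $P$.

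Each slot, pair or packet takes part in the decoding of boundedly many information symbols. Therefore the expected fraction of symbols affected by a bad slot, a bad pair or a dropped packet is at most $\theta(\eta)+o(1)$, where $\theta(\eta)\to0$ as $\eta\to0$. Whether a symbol is affected is determined by $\xH$. For an unaffected symbol, the error of the linear decoder is a combination of boundedly many effective noises, with coefficients bounded in terms of $\eta$. Its mean square given $\xH$ is at most a constant $c_\eta$.

The information symbols $\mathbf u_j$ of user $j$ are independent and Gaussian. Thus, for large $P$,
\[
I(\mathbf u_j;Y_j|\xH)\ge\sum_{u\in\mathbf u_j}I(u;Y_j|\xH)\ge2\kappa N\bigl(1-\theta(\eta)-o(1)\bigr)\log\frac{c_0P}{c_\eta}.
\]
Repetitions of the whole scheme form a memoryless channel. Independent Gaussian codebooks, with the other users treated as noise, achieve these mutual informations simultaneously. Letting $N\to\infty$, then $P\to\infty$, and then $\eta\to0$ gives \eqref{Eq:Kappa}.

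\section{Proof of Lemma~\ref{Lm:Slot}}
\label{App:Slot}

Let $\QQ=\PP_{G,X}\times\nu$, and let $\mu_G$ be the conditional law of $X$ given $G$. Write $\phi$ for the $\mathcal{CN}(0,1)$ density and $p$ for the predictor. Under $\QQ$, the density of $Y$ given $(G,\xh)$ is $\tilde p(y)=\int\phi(y-\xh x)\,\mu_G(dx)$.

Under both $\PP$ and $\QQ$, draw $X'$ from the kernel $\phi(Y-\xh x')\mu_G(dx')/\tilde p(Y)$, independently of $X$ given $(G,\xh,Y)$. The divergence between the extended laws is still $D_0$. Put
\[
\xi\Def\frac{\|X-X'\|_\infty}{\ell^2\,2^\ell}.
\]

Fix $\lambda>0$ and an integer $b\ge1$. As $p$ integrates to one,
\[
\QQ\Bigl(\tilde p(Y)<\frac{p(Y)}{\lambda b^2}\Bigr)\le\frac1{\lambda b^2}.
\]
Outside this event, $\ell=b$ implies $1/\tilde p(Y)\le\pi\lambda b^24^b$. Integrating over $y$, we obtain
\[
\QQ(\ell=b,\xi>\lambda)\le\frac1{\lambda b^2}+\pi\lambda b^24^b\,\E_G\!\!\iint_{\|x-x'\|_\infty>\lambda b^22^b}\!\!\E_\xh\bigl[(\phi*\phi)(\xh(x-x'))\bigr]\,\mu_G(dx)\,\mu_G(dx').
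\]
Under $\QQ$, the entries of $\xh$ are i.i.d.\ and independent of $G$. Hence $\xh(x-x')$ has density at most $f_{\max}/\|x-x'\|_\infty^2$, and the inner expectation obeys the same bound. It follows that
\[
\QQ(\ell=b,\xi>\lambda)\le\frac{1+\pi f_{\max}}{\lambda b^2}.
\]
Summing over $b$ gives $\QQ(\xi>\lambda)\le2(1+\pi f_{\max})/\lambda$. So $\E_\QQ\sqrt{1+\xi}$ is bounded in terms of $f_{\max}$. By \eqref{Eq:DV},
\[
\E_\PP\log(1+\xi)\le2D_0+c_2,
\]
where $c_2$ depends only on $f_{\max}$.

Regard $\zeta=2^{-\ell}([X]_\ell-[X']_\ell)$ as a vector of $2K$ integers. Each has absolute value at most $1+\ell^2\xi$. Since $\sum_{z\in\mathbb Z}(1+|z|)^{-2}<3$, any integer random variable $\zeta_0$ satisfies $H(\zeta_0)\le\log3+2\E\log(1+|\zeta_0|)$. Finally, $\ell$ is a function of $(G,\xh,Y)$, so under $\PP$,
\[
H([X]_\ell|G,\xh,Y)=H([X]_\ell|G,\xh,Y,X')\le H(\zeta)\le2K\bigl(\log3+2\E\log(2+\ell^2\xi)\bigr).
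\]
The lemma follows from $\log(2+\ell^2\xi)\le1+2\log\ell+\log(1+\xi)$.

\end{document}
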